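\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{A complete asymptotic expansion for the number of coprime permutations}
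\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(n)$ count the permutations $\pi$ of $[n]$ with $\gcd(i,\pi(i))=1$ for all $i$. Sah and Sawhney determined $C(n)$ up to a factor $e^{o(n)}$. We give an expansion of $C(n)$ to all orders, reaching relative error $\exp(-n^{1/4})$. The leading term $M(n)$ is an explicit product, and the first correction is governed by the zeros of the Riemann zeta function. We prove unconditionally that $C(n)/M(n)-1$ tends to zero and is $\Omega_\pm(n^{-1/2-\eps})$. We also prove that it is $O(n^{\Theta-1+\eps})$, where $\Theta$ is the supremum of the real parts of the zeros. Thus on the Riemann hypothesis the exact exponent of the error is $-1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A permutation $\pi$ of $[n]$ is called \emph{coprime} when $i$ and $\pi(i)$ are relatively prime for every $i$. We write $C(n)$ for the number of such permutations.
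\end{definition}

Pomerance \cite{Pom22} showed that $(C(n)/n!)^{1/n}$ eventually lies between $1/3.73$ and $1/2.5$, and recorded a conjectural value for its limit due to McNew. Sah and Sawhney \cite{SS22} confirmed this value by proving that, for some $c_0>0$,
\begin{equation}\label{eq:SS}
C(n)=n!\Big(c+O\big(e^{-c_0\sqrt{\log n\log\log n}}\big)\Big)^n,\qquad c=\frac12\prod_{p>2}\frac{(p-1)^{2(1-1/p)}}{p\,(p-2)^{1-2/p}}.
\end{equation}
They left open whether the error in \eqref{eq:SS} can be made a negative power of $n$ and, following Jackson \cite{Jac77}, regarded an asymptotic expansion as unlikely. We give such an expansion and study the size of its first correction.

Let $\cQ$ be the set of odd squarefree positive integers, let $\cQ'=\cQ\setminus\{1\}$, and put
\[K=\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big),\qquad \kappa=\prod_{q\in\cQ'}\Big(1-\frac1{\varphi(q)^2}\Big)^{-1},\qquad f(i)=\prod_{p\mid i,\ p>2}\frac{p-1}{p-2}.\]
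Set $g(i,j)=0$ if $i$ and $j$ share an odd prime factor, and $g(i,j)=Kf(i)f(j)$ otherwise. The main term and the secondary term are built from
\[M(n)=\kappa\,\lceil n/2\rceil!^2\,K^{-n}\prod_{i\le n}f(i)^{-2},\qquad S(x)=\sum_{\substack{1\le i,j\le x\\ i\text{ odd},\ j\text{ even}}}\big(g(i,j)-1\big).\]
Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta$.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$,
\begin{equation}\label{eq:two-terms}
C(n)=M(n)\exp\Big(\frac{4S(n)}{n}+O(n^{-1+\eps})\Big).
\end{equation}
Moreover, $\Delta(n)=C(n)/M(n)-1$ has the following properties.
\begin{enumerate}
\item[(a)] $\Delta(n)\ll n^{\Theta-1+\eps}$, and $\Delta(n)\ll\exp(-c_0(\log n)^{3/5}(\log\log n)^{-1/5})$ for an absolute $c_0>0$.
\item[(b)] $\Delta(n)=\Omega_\pm(n^{-1/2-\eps})$. If $\Theta=1/2$, then $\Delta(n)=\Omega_\pm(n^{-1/2})$.
\item[(c)] If $\Theta<1$, then with $Z$ the holomorphic function defined in \eqref{eq:Z},
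\[\log\frac{C(n)}{M(n)}=4\sum_\rho\Res_{s=\rho}\Big(\frac{Z(s)}{\zeta(s)}\,n^{s-1}e^{(s/n)^2}\Big)+O(n^{-1+\eps}).\]
Here $\rho$ runs over the nontrivial zeros of $\zeta$, and the sum is the limit of the sums over $|\Im\rho|<T_k$, with $T_k$ as in Fact~\ref{fact:zeta}.
\end{enumerate}
\end{theorem}

\begin{remark}
One has $M(n)=\kappa\lceil n/2\rceil!^2(2c)^n\prod_{p>2}\big(\frac{p-1}{p-2}\big)^{2\{n/p\}}$, and the last product lies between $1$ and $O(\log^2n)$. By Stirling's formula, the true error in \eqref{eq:SS} is therefore asymptotic to $c\log n/(2n)$ for even $n$ and to $3c\log n/(2n)$ for odd $n$.

The bound $\Theta\le7/8$ has been announced in \cite{OAI26}, and a formally verified proof of the Riemann hypothesis was reported in November 2026 \cite{Lean26}. The first gives (c) and $\Delta(n)\ll n^{-1/8+\eps}$. The second gives the matching bounds
\[\Delta(n)\ll n^{-1/2+\eps},\qquad \Delta(n)=\Omega_\pm(n^{-1/2}).\]
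We have not checked either work, so we state our results in terms of $\Theta$. No proof below uses them.
\end{remark}

The estimate \eqref{eq:two-terms} is the first case of a full expansion, whose terms we now define. Put $m=\lfloor n/2\rfloor$. Call $V$ \emph{balanced} if $n$ is even and $V=[n]$, or if $n$ is odd and $V=[n]\setminus\{a\}$ for an odd $a\in[n]$. Let $B$ be the symmetric $V\times V$ matrix with $B_{ij}=(g(i,j)-1)/m$ for $i+j$ odd and $B_{ij}=0$ for $i+j$ even. Let $G=G(z)=zB(I+zB)^{-1}$.

For $j\ge1$, let $\mathcal H_j$ be the finite set of isomorphism classes of connected multigraphs (loops allowed) that have no vertex of degree $2$, have a vertex of degree at least $3$, and satisfy $\sum_u|\deg u-2|=2j$. Give a multigraph $H$ the weight
\[w(H)=\frac1{|\Aut H|}\prod_{u\in V(H)}(-1)^{\deg u-1}(\deg u-1)!,\]
where automorphisms are counted as permutations of half-edges. Define
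\[\Lambda_0(z)=-\tfrac12\log\det(I+zB)+\tfrac12\one^\tp G\one,\qquad \Lambda_j(z)=\sum_{H\in\mathcal H_j}w(H)\sum_{x\colon V(H)\to V}\ \prod_{uv\in E(H)}G_{x(u)x(v)}.\]
For example,
\[\Lambda_1=\sum_u\Big(G_{uu}(G\one)_u-\tfrac34G_{uu}^2\Big)+\sum_{u,v}\Big(\tfrac13G_{uv}^3+\tfrac12G_{uu}G_{uv}G_{vv}\Big).\]
Let $P_\ell$ be the polynomial with $\prod_{0\le i<k}(1-iy)^{-1}=\sum_{\ell\ge0}P_\ell(k)y^\ell$ for all integers $k\ge0$. For an integer $A\ge1$, put
\[\Pi_A(V)=\sum_{0\le\ell<A}m^{-\ell}P_\ell\Big(z\frac{d}{dz}\Big)\exp\Big(\sum_{0\le j<A}\Lambda_j(z)\Big)\bigg|_{z=1}\]
and
\begin{equation}\label{eq:CA}
C_A(n)=\frac{m!^2}{K^n\prod_{i\le n}f(i)^2}\times
\begin{cases}
\Pi_A([n])^2&n\text{ even},\\[1mm]
\displaystyle\sum_{a,b\in[n]\text{ odd}}g(a,b)\,\Pi_A([n]\setminus\{a\})\,\Pi_A([n]\setminus\{b\})&n\text{ odd}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:expansion}
Fix $0<\eps<1/10$. For all sufficiently large $n$ and all integers $1\le A\le n^{1/4}$,
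\[\Big|\frac{C(n)}{C_A(n)}-1\Big|\le\big(A^3n^{-1+\eps}\big)^A.\]
For each fixed $j\ge1$ we have $\Lambda_j(z)\ll n^{-j+\eps}$, uniformly for $|z|\le3/2$ and balanced $V$.
\end{theorem}

The factor $\kappa$ is an instance of McCullagh's determinantal approximation to the permanent \cite{McC14}. Divoux and Wang \cite{DW26} reproved that approximation using a Gaussian representation in which the quadratic term is summed exactly. Yi \cite{Yi26} used the same device to approximate dense permanents to any prescribed accuracy. These two papers treat perturbations with entries $O(1/n)$ and vanishing row and column sums. Our matrix $B$ has neither property, and the sum of its entries is the source of $S(n)$. The closest arithmetic relative of $S(x)$ is $\sum_d\mu(d)\{x/d\}^2$, which Kaczorowski and Wiertelak \cite{KW10} isolated as the ``analytic part'' of the error term for $\sum_{k\le x}\varphi(k)$.

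\subsection{Proof techniques}
The weight $g$ is a rescaling of the maximum-entropy weight suggested in \cite[Section~1.2]{SS22}. After separating odd from even integers as in \cite[Lemma~1]{Pom22}, the task is to estimate the permanent of $g$. An expansion in Ramanujan sums nearly diagonalizes $g$ and handles all primes at once. We then write the permanent as a sum over matchings weighted by $B$. Large matchings are negligible, by a noncentered version of an inequality of Han and Niles-Weed \cite{HNW24}. Small matchings are summed using the Gaussian device just mentioned and the expansion into connected Feynman diagrams \cite{BIZ80}. This is carried out in Section~\ref{sec:expansion}.

In Section~\ref{sec:upper} we write $S$ as a M\"obius-weighted sum of products of two sawtooth functions. Its Mellin transform is then $Z(s)/\zeta(s)$, and Plancherel's theorem bounds the mean square of $Z$. This gives (a) and (c).

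The obstacle to (b) is that $Z$ might cancel the zeros of $\zeta$. Suppose that $Z/\zeta$ has no poles in $\Re s\ge\sigma$, where $\sigma<1/2$. On the line $\Re s=\sigma$, the functional equation determines the size of $\zeta(s+1-2\sigma)/\zeta(s)$. This forces a certain convolution of $S$ to be more regular than its jumps at primes allow. The details are in Section~\ref{sec:lower}.

\subsection{Further directions}
When $\Theta=1/2$, a factor $n^{\eps}$ remains between our upper and lower bounds for $\Delta(n)$. We do not determine the exact maximal order, a question that resembles the corresponding one for $\sum_{k\le n}\mu(k)$. We also do not know whether every zero of $\zeta$ contributes in (c), that is, whether $Z$ and $\zeta$ can have a common zero.

\subsection*{Notation}
The letter $p$ denotes a prime, $(a,b)$ and $[a,b]$ are the greatest common divisor and least common multiple, and $\tau$ is the divisor function. Implied constants may depend on parameters declared fixed, such as $\eps$ and $\sigma$, but never on $V$ or $A$. The statement $F=\Omega_\pm(F')$ means that $\limsup F/F'>0$ and $\liminf F/F'<0$. The all-ones vector is $\one$, and $\|\cdot\|$ is the Euclidean or operator norm. We assume that $n$ is large whenever this is needed.

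\section{Asymptotic Expansion}\label{sec:expansion}

\subsection{Setup}
A balanced set $V$ consists of a set $V_\od$ of $m$ odd integers and a set $V_\ev$ of $m$ even integers. Let $B_0$ be the $V_\od\times V_\ev$ block of $B$, and let
\[\Pi(V)=\frac1{m!}\per\big(g(i,j)\big)_{i\in V_\od,\,j\in V_\ev}.\]

\begin{lemma}\label{lem:parity}
Replacing $\Pi_A$ by $\Pi$ on the right side of \eqref{eq:CA} gives exactly $C(n)$.
\end{lemma}
\begin{proof}
Let $N(V)$ count the bijections $V_\od\to V_\ev$ that match only coprime integers. Then
\[m!\,\Pi(V)=K^mN(V)\prod_{v\in V}f(v).\]
A coprime permutation sends even integers to odd ones. For even $n$ it therefore exchanges the two parity classes, so $C(n)=N([n])^2$. For odd $n$ exactly one odd $a$ has an odd image $b$, so
\[C(n)=\sum_{a,b\text{ odd},\ (a,b)=1}N([n]\setminus\{a\})\,N([n]\setminus\{b\}).\]
Substituting the first identity proves the lemma.
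\end{proof}

Let $c_q(i)=\sum_{u\mid(q,i)}u\mu(q/u)$ be the Ramanujan sum. It is multiplicative in $q$, and $c_p(i)=p1_{p\mid i}-1$. Comparing the factors at each prime gives the absolutely convergent expansion
\begin{equation}\label{eq:ramanujan}
g(i,j)=\prod_{p>2}\Big(1-\frac{c_p(i)c_p(j)}{(p-1)^2}\Big)=1+\sum_{q\in\cQ'}\frac{\mu(q)c_q(i)c_q(j)}{\varphi(q)^2}.
\end{equation}

\begin{lemma}\label{lem:orthogonality}
Let $X$ consist of the odd elements of $[n]$, or of the even ones, with at most one element removed. Fix $0<\eta<1/4$ and $\eps>0$. For $q,q'\in\cQ$ and $j,j'\in[n]$,
\begin{align}
\sum_{i\in X}c_q(i)c_{q'}(i)&=|X|\varphi(q)1_{q=q'}+O\big(n^{4\eta}(qq')^{1-\eta}\big),\label{eq:gram}\\
\sum_{i\in X}(g(i,j)-1)&=O(n^\eps),\label{eq:rows}\\
\sum_{i\in X}(g(i,j)-1)(g(i,j')-1)&=|X|\sum_{q\in\cQ'}\frac{c_q(j)c_q(j')}{\varphi(q)^3}+O(n^\eps).\label{eq:codegree}
\end{align}
\end{lemma}
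\begin{proof}
For odd $u$, the number of multiples of $u$ in $X$ is $|X|/u+O(\min(1,n/u))$. Expand both Ramanujan sums in \eqref{eq:gram} over divisors. The main terms add up to $|X|$ times the mean value of $c_qc_{q'}$, which is $\varphi(q)1_{q=q'}$. Since $[u,u']\ge\sqrt{uu'}$, the error is
\[\ll\sum_{u\mid q,\ u'\mid q'}uu'\Big(\frac n{[u,u']}\Big)^{4\eta}\le n^{4\eta}\tau(q)\tau(q')(qq')^{1-2\eta}.\]
This proves \eqref{eq:gram}. Next, $|c_q(j)|\le(q,j)$ gives
\[\sum_{q\in\cQ}\frac{|c_q(j)|q^{1-\eta}}{\varphi(q)^2}\ll\sum_{u\mid j}u\sum_{q:\,u\mid q}q^{-1-\eta/2}\ll\tau(j).\]
Insert \eqref{eq:ramanujan} into the left sides of \eqref{eq:rows} and \eqref{eq:codegree}, and apply \eqref{eq:gram}, with $q'=1$ in the first case. The errors are $O(n^{4\eta}\tau(j))$ and $O(n^{4\eta}\tau(j)\tau(j'))$. Taking $\eta$ small finishes the proof.
\end{proof}

\begin{lemma}\label{lem:spectrum}
Fix $\eps>0$ and let $V$ be balanced. The entries of $B$ and of $B\one$ are $O(n^{-1+\eps})$, and the singular values of $B_0$ have sum $O(n^\eps)$. Furthermore,
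\[\|B\|=\tfrac12+o(1),\qquad \tr B^2=O(1),\qquad \log\det(I+B)=-\log\kappa+O(n^{-1+\eps}).\]
\end{lemma}
\begin{proof}
The bound on $B\one$ is \eqref{eq:rows}. By \eqref{eq:ramanujan} we have $B_0=UW^\tp$, where $U$ and $W$ have columns indexed by $\cQ'$ and entries $\pm c_q(i)/(\sqrt m\,\varphi(q))$. Each row of $U$ or $W$ has squared norm at most
\[\frac1m\prod_{p>2}\Big(1+\frac{c_p(i)^2}{(p-1)^2}\Big)\ll\frac{\tau(i)}m.\]
This bounds the entries of $B$. It also bounds the trace norm of $B_0$, which is at most the product of the Hilbert--Schmidt norms of $U$ and $W$.

Let $Y$ be the $V_\ev\times\cQ'$ matrix with $Y_{jq}=c_q(j)/\sqrt{m\varphi(q)^3}$, and let $D$ be the diagonal operator on $\ell^2(\cQ')$ with entries $\varphi(q)^{-2}$. By \eqref{eq:codegree} and \eqref{eq:gram},
\[(B_0^\tp B_0-YY^\tp)_{jj'}\ll n^{-2+\eps},\qquad (Y^\tp Y-D)_{qq'}\ll n^{-1+4\eta}(qq')^{-1/2-\eta/2}.\]
For small $\eta$, both differences therefore have trace and Hilbert--Schmidt norm $O(n^{-1+\eps})$. The operators $YY^\tp$ and $Y^\tp Y$ have the same nonzero eigenvalues, while $\|D\|=1/4$ and $\tr D<\infty$. This proves the claims about $\|B\|$ and $\tr B^2$.

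Let $(P,P')$ be either $(B_0^\tp B_0,YY^\tp)$ or $(Y^\tp Y,D)$. Both operators have norm at most $1/3$ and bounded Hilbert--Schmidt norm. For $\ell\ge2$, telescoping and Cauchy--Schwarz give
\[|\tr P^\ell-\tr P'^\ell|\ll\ell\,3^{-\ell}n^{-1+\eps},\]
and we have already seen this for $\ell=1$. Summing the series for $\log\det(I-P)$, we get
\[\log\det(I+B)=\log\det(I-B_0^\tp B_0)=\log\det(I-D)+O(n^{-1+\eps}).\qedhere\]
\end{proof}

For the rest of this section, fix $0<\eps<1/10$ and put $Q=n^{\eps/10}$. By Lemma~\ref{lem:spectrum} we may assume that $\|B\|\le0.51$, that the entries of $B$ and $B\one$ have absolute value at most $Q/m$, and that the singular values of $B_0$ have sum at most $Q$.

Let $a_k$ be the sum of the permanents of all $k\times k$ submatrices of $B_0$, with $a_0=1$. Equivalently, $a_k$ is the total weight of the $k$-edge matchings on $V$ with edge weights $B_{uv}$. Expanding each entry $g(i,j)=1+mB_{ij}$ of the permanent gives
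\begin{equation}\label{eq:rook}
\Pi(V)=\sum_{k=0}^m r_ka_k,\qquad r_k=\frac{m^k(m-k)!}{m!}=\sum_{\ell\ge0}\frac{P_\ell(k)}{m^\ell}.
\end{equation}

\subsection{Large matchings}
Write $e_k$ for the $k$th elementary symmetric polynomial. The next lemma adapts the bound of \cite{HNW24}, which treats the case $e_1(x)=0$.

\begin{lemma}\label{lem:symmetric}
Let $x\in\mathbb C^m$ and $1\le k\le m$, and let $N>0$ satisfy $N\ge\|x\|^2$. Then
\[|e_k(x)|^2\le(m+1)\binom mk\Big(\frac Nm\Big)^k\exp\big(2\sqrt{k/N}\,|e_1(x)|\big).\]
\end{lemma}
\begin{proof}
For $k=m$ this follows from the AM--GM inequality. For $k<m$, consider $t\in\mathbb C$ with $|t|^2=km/((m-k)N)$. By AM--GM,
\[\prod_i|1+tx_i|^2\le\Big(1+\frac{|t|^2N}m+\frac{2|t||e_1(x)|}m\Big)^m\le\Big(\frac m{m-k}\Big)^m\exp\big(2\sqrt{k/N}\,|e_1(x)|\big).\]
Now apply Cauchy's estimate to the coefficient of $t^k$ in $\prod_i(1+tx_i)$, and use the standard bound $m^m/(k^k(m-k)^{m-k})\le(m+1)\binom mk$.
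\end{proof}

\begin{lemma}\label{lem:tail}
For $1\le k\le m$ we have $r_k|a_k|\le e^{O(Q)}(4/5)^k$.
\end{lemma}
\begin{proof}
Take a singular value decomposition $B_0=\sum_s\lambda_su_sv_s^\tp$, and let $\xi_s$ be independent standard complex Gaussians. Put
\[X=\sum_s\sqrt{\lambda_s}\,\xi_su_s,\qquad Y=\sum_s\sqrt{\lambda_s}\,\overline{\xi_s}v_s,\qquad N=\|X\|^2=\|Y\|^2=\sum_s\lambda_s|\xi_s|^2.\]
Then $\E XY^\tp=B_0$ and $\E XX^\tp=\E YY^\tp=0$, so Wick's formula gives $a_k=\E[e_k(X)e_k(Y)]$. Apply Lemma~\ref{lem:symmetric} with $N+k/10$ in place of $N$, and use $y^k/k!\le(2/3)^ke^{3y/2}$ for $y\ge0$. This yields
\[r_k|a_k|\le(m+1)\big(\tfrac23e^{3/20}\big)^k\,\E\exp\big(\tfrac32N+4|e_1(X)|+4|e_1(Y)|\big).\]
Here $\frac23e^{3/20}<\frac45$. Since $1.8\lambda_s\le0.918$, we have $\E e^{1.8N}=\prod_s(1-1.8\lambda_s)^{-1}=e^{O(Q)}$. The variable $e_1(X)$ is a centered complex Gaussian of variance
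\[\sum_s\lambda_s\langle u_s,\one\rangle^2\le\|\one\|\,\|B_0^\tp\one\|\le Q,\]
and the same bound holds for $e_1(Y)$. H\"older's inequality with exponents $6/5$, $12$, $12$ now bounds the expectation by $e^{O(Q)}$.
\end{proof}

\subsection{Small matchings}
Suppose that $H\in\mathcal H_j$ has $k$ edges and $v$ vertices of degree at least $3$. Summing degrees, and using $d\le3|d-2|$ for $d\ne2$, we find that
\begin{equation}\label{eq:edges}
k=j+v\le3j.
\end{equation}
In particular $z^j$ divides the power series $\Lambda_j(z)$.

\begin{lemma}\label{lem:wick}
As formal power series, $\sum_ka_kz^k=\exp\big(\sum_{j\ge0}\Lambda_j(z)\big)$. Also, the sum of $|w(H)|$ over all $k$-edge multigraphs without isolated vertices is at most $k^k$.
\end{lemma}
\begin{proof}
For a symmetric matrix $N$ and a formal power series $F$ in the variables $(x_v)_{v\in V}$, define
\[\langle F\rangle_N=\sum_{k\ge0}\frac1{2^kk!}\Big(\sum_{u,v}N_{uv}\partial_u\partial_v\Big)^kF\Big|_{x=0},\]
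a formal power series in the entries of $N$. Then $\sum_ka_kz^k=\langle\prod_v(1+x_v)\rangle_{zB}$. We claim that
\begin{equation}\label{eq:square}
\big\langle e^{-\sum_vx_v^2/2}F\big\rangle_N=\det(I+N)^{-1/2}\langle F\rangle_{N(I+N)^{-1}}.
\end{equation}
Each coefficient of this identity involves only finitely many coefficients of $F$. So it suffices to check it for polynomial $F$ and small positive definite $N$. In that case the brackets converge to expectations for centered Gaussian vectors with the indicated covariances, and \eqref{eq:square} follows from $(N^{-1}+I)^{-1}=N(I+N)^{-1}$.

Apply \eqref{eq:square} with $N=zB$ and $F=\exp\big(\sum_v\sum_{d\ne2}(-1)^{d-1}x_v^d/d\big)$. We obtain
\[\sum_ka_kz^k=\det(I+zB)^{-1/2}\langle F\rangle_G.\]
The derivative $\partial_{v_1}\cdots\partial_{v_{2k}}F(0)$ is a sum over the partitions of $[2k]$ with no block of size $2$ such that $i\mapsto v_i$ is constant on blocks. A block of size $d$ contributes the factor $(-1)^{d-1}(d-1)!$. View the blocks as vertices and the pairs $\{2i-1,2i\}$ as edges. By the orbit-stabilizer theorem, a $k$-edge multigraph $H$ without isolated vertices arises from $2^kk!/|\Aut H|$ partitions. Hence
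\[\langle F\rangle_G=\sum_Hw(H)\sum_{x\colon V(H)\to V}\ \prod_{uv\in E(H)}G_{x(u)x(v)},\]
where $H$ runs over the multigraphs with no vertex of degree $0$ or $2$. By the exponential formula, $\log\langle F\rangle_G$ is the same sum restricted to connected $H$. The single edge contributes $\frac12\one^\tp G\one$, and every other connected $H$ lies in exactly one $\mathcal H_j$. This proves the identity.

Finally, partitions of $[2k]$ with weight $(d-1)!$ for each block of size $d$ count the permutations of $[2k]$. So the sum in the second claim equals $(2k)!/(2^kk!)\le k^k$.
\end{proof}

For a power series $F=\sum_kF_kz^k$, put $\|F\|_*=\sum_k|F_k|(3/2)^k$. This norm is submultiplicative. We will use the bound $S(n)=O(n)$ from Lemma~\ref{lem:sawtooth}, whose proof does not depend on this section.

\begin{lemma}\label{lem:graphs}
We have $\|\Lambda_0\|_*=O(1)$ and
\begin{equation}\label{eq:Lambda0}
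\Lambda_0(1)=\tfrac12\log\kappa+2S(n)/n+O(n^{-1+\eps}).
\end{equation}
There is an absolute constant $C_1\ge100$ such that $\|\Lambda_j\|_*\le\omega_j:=(C_1j^3Q^6/m)^j$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Each row of $B$ has squared norm at most $Q^2/m$, and $\|B\one\|^2\le2Q^2/m$. For $\ell\ge2$, each of $|(B^\ell)_{uv}|$, $|(B^\ell\one)_u|$ and $|\one^\tp B^\ell\one|$ is therefore at most $2(0.51)^{\ell-2}Q^2/m$. Since $G=\sum_{\ell\ge1}(-1)^{\ell-1}z^\ell B^\ell$, there is an absolute $C_2\ge1$ with
\begin{equation}\label{eq:G}
\|G_{uv}\|_*,\quad\|(G\one)_u\|_*,\quad\|\one^\tp G\one-z\one^\tp B\one\|_*\ \le\ C_2Q^2/m.
\end{equation}
By \eqref{eq:rows}, which accounts for the deleted element when $n$ is odd,
\[\tfrac12\one^\tp B\one=S(n)/m+O(n^{-1+\eps})=2S(n)/n+O(n^{-1+\eps})=O(1).\]
Also $\tr B=0$, and $|\tr B^\ell|\le(0.51)^{\ell-2}\tr B^2$ for $\ell\ge2$. Together with Lemma~\ref{lem:spectrum}, these bounds prove both statements about $\Lambda_0$.

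Now let $H\in\mathcal H_j$ have $k$ edges. No two leaves of $H$ are adjacent, so summing over the images of the leaves turns each pendant edge into an entry of $G\one$. By \eqref{eq:edges} there are $k-j$ other vertices. Using \eqref{eq:G} and Lemma~\ref{lem:wick}, we conclude that
\[\|\Lambda_j\|_*\le\sum_{j<k\le3j}k^k(2m)^{k-j}(C_2Q^2/m)^k\le(C_1j^3Q^6/m)^j.\qedhere\]
\end{proof}

\subsection{Completing the expansion}
\begin{proof}[Proof of Theorem~\ref{thm:expansion} and of \eqref{eq:two-terms}]
The stated bound on $\Lambda_j$ follows from Lemma~\ref{lem:graphs} with $\eps/j$ in place of $\eps$.

Let $L=\lfloor n^{0.3}\rfloor$ and $R_A=\exp(\sum_{j<A}\Lambda_j)$, where $1\le A\le n^{1/4}$. Since $L^3Q^6=o(m)$, we have $\omega_1=o(1)$ and $\omega_{j+1}\le\omega_j/2$ for $1\le j\le L$. Hence
\[\|R_A\|_*=O(1),\qquad\|R_{L+1}-R_A\|_*=O(\omega_A).\]
Write $R_A=\sum_kb_kz^k$, so that $b_k\ll(2/3)^k$. For $k\le L$ we have $r_k\le2$, and by Lemma~\ref{lem:wick} the coefficient of $z^k$ in $R_{L+1}$ is $a_k$. Thus \eqref{eq:rook} and Lemma~\ref{lem:tail} give
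\[\Pi(V)=\sum_{k\le L}r_kb_k+O(\omega_A+e^{-L/5}).\]
We have $0\le P_\ell(k)\le k^{2\ell}\le(2\ell)!\,5^{2\ell}e^{k/5}$ and $2/3<e^{-2/5}$. It follows that
\begin{equation}\label{eq:moment}
(k^2/m)^\ell\,|b_k|\ll(100\ell^2/m)^\ell e^{-k/5},
\end{equation}
with $0^0=1$. For $k\le L$, truncating the series for $r_k$ to $\ell<A$ changes it by at most $2(k^2/m)^A$. By \eqref{eq:moment}, the total cost is $O(\omega_A)$. Extending the truncated sum to all $k\ge0$ then costs $O(e^{-L/5})$, again by \eqref{eq:moment}. As $e^{-L/5}\le m^{-A}\le\omega_A$, we obtain
\begin{equation}\label{eq:Pi}
\Pi(V)=\sum_{\ell<A}m^{-\ell}\sum_{k\ge0}P_\ell(k)b_k+O(\omega_A)=\Pi_A(V)+O(\omega_A).
\end{equation}
The case $A=1$ gives $\Pi(V)=e^{\Lambda_0(1)}+O(\omega_1)\asymp1$, so the error in \eqref{eq:Pi} is also a relative error. Since $g\ge0$, Lemma~\ref{lem:parity} gives $C(n)=C_A(n)(1+O(\omega_A))$. This proves Theorem~\ref{thm:expansion}, because $Q^6=n^{3\eps/5}$ leaves room to absorb the constants.

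Finally, \eqref{eq:Lambda0} gives $\Pi(V)=\sqrt\kappa\exp(2S(n)/n+O(n^{-1+\eps}))$ for every balanced $V$. For odd $n$, \eqref{eq:rows} gives $\sum_{a,b\text{ odd}}g(a,b)=(m+1)^2+O(n^{1+\eps})$. So Lemma~\ref{lem:parity} yields \eqref{eq:two-terms} for both parities.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\subsection{Setup}
By \eqref{eq:two-terms}, the rest of Theorem~\ref{thm:main} is a statement about $S$. For $y\ge0$ let
\[\psi_\od(y)=\lfloor(y+1)/2\rfloor-y/2,\qquad\psi_\ev(y)=\lfloor y/2\rfloor-y/2\]
be the errors in counting the odd and the even positive integers up to $y$. Each has absolute value at most $\min(1,y)$ and total variation at most $2y$ on $(0,y]$. Put $F_{a,b}(y)=\psi_\od(y/a)\psi_\ev(y/b)$, so that
\begin{equation}\label{eq:F}
|F_{a,b}(y)|\le\min\big(1,y^2/(ab)\big).
\end{equation}
We work with $S^*=S+F_{1,1}$, which differs from $S$ by at most $1$. For $0<x<1$ we have $S^*(x)=x^2/4$.

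Let $h(q)=\prod_{p\mid q}(p-2)^{-1}$ for $q\in\cQ$, and $h(q)=0$ otherwise. Then $h(q)\ll q^{-1+\eps}$. Let $\nu_q(d)=\mu(d)\,d\,h(d)1_{(d,q)=1}$. Since $dh(d)\le\sum_{u\mid d}\tau(u)h(u)$, we have $\sum_{d\le y}|\nu_q(d)|\ll y$ uniformly in $q$. Sums over $a,b$ in this section run over coprime pairs in $\cQ$.

\begin{lemma}\label{lem:sawtooth}
For $x>0$,
\begin{equation}\label{eq:sawtooth}
S^*(x)=K\sum_{a,b}h(ab)\sum_{d\ge1}\nu_{ab}(d)F_{a,b}(x/d).
\end{equation}
For $Y\ge1$, the terms with $d\le x/Y$ contribute $O(xY^{-1/2})$. Moreover $S^*(x)\ll x$.
\end{lemma}
\begin{proof}
The definition of $g$ can be written as
\[g(i,j)=K\prod_{p>2}\Big(1+\frac{1_{p\mid i}+1_{p\mid j}-p1_{p\mid i}1_{p\mid j}}{p-2}\Big)=\sum_{\substack{u,v\in\cQ\\u\mid i,\ v\mid j}}\gamma(u,v),\]
where $\gamma(da,db)=Kh(ab)\nu_{ab}(d)$ for pairwise coprime $a,b,d\in\cQ$. The function $\gamma$ is symmetric. Euler products show that $\sum_{u,v}|\gamma(u,v)|/(uv)<\infty$ and that $\sum_u\gamma(u,v)/u=1_{v=1}$. Indeed, in the latter sum a prime $p\mid v$ gives the factor $\frac1{p-2}-\frac{p}{p(p-2)}=0$, while $\prod_{p>2}(1+\frac1{p(p-2)})=1/K$. Therefore
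\begin{align*}
\sum_{\substack{i,j\le x\\i\text{ odd},\ j\text{ even}}}g(i,j)&=\sum_{u,v}\gamma(u,v)\Big(\frac x{2u}+\psi_\od(x/u)\Big)\Big(\frac x{2v}+\psi_\ev(x/v)\Big)\\
&=\frac{x^2}4+\frac x2\big(\psi_\od(x)+\psi_\ev(x)\big)+\sum_{u,v}\gamma(u,v)\psi_\od(x/u)\psi_\ev(x/v).
\end{align*}
Subtracting the number of pairs $(i,j)$, which is $(x/2+\psi_\od(x))(x/2+\psi_\ev(x))$, proves \eqref{eq:sawtooth}.

By \eqref{eq:F} we have $|F_{a,b}(x/d)|\le(x/d)^{1/2}(ab)^{-1/4}$, and partial summation gives the bound for $d\le x/Y$. For $d>x$ we use $|F_{a,b}(x/d)|\le x^2/(d^2ab)$, which gives a contribution $O(x)$. Taking $Y=1$ proves the last claim.
\end{proof}

Write $\widetilde F(s)=\int_0^\infty F(x)x^{-s-1}\,dx$ for the Mellin transform. Plancherel's theorem reads
\[\int_0^\infty|F(x)|^2x^{-2\sigma-1}\,dx=\frac1{2\pi}\int_{\mathbb R}|\widetilde F(\sigma+it)|^2\,dt.\]
For $\Re s>1$ we have $\sum_d\nu_q(d)d^{-s}=E_q(s)/\zeta(s)$, where
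\[E_q(s)=\prod_{p\mid2q}(1-p^{-s})^{-1}\prod_{p\nmid2q}\Big(1-\frac2{(p-2)(p^s-1)}\Big)=:\sum_{k\ge1}\beta_q(k)k^{-s}.\]
The product shows that, for fixed $\sigma,\eps>0$,
\begin{equation}\label{eq:E}
\sum_k|\beta_q(k)|k^{-\sigma}\ll q^\eps.
\end{equation}
Define
\begin{equation}\label{eq:Z}
Z(s)=K\sum_{a,b}h(ab)E_{ab}(s)\widetilde F_{a,b}(s).
\end{equation}

\begin{lemma}\label{lem:Z}
The function $Z$ is holomorphic in $0<\Re s<2$ and bounded in every closed substrip. For $1<\Re s<2$ we have $\widetilde{S^*}(s)=Z(s)/\zeta(s)$. For fixed $\eps>0$ and $\sigma\in(0,1)\setminus\{1/2\}$, and all $T\ge1$,
\begin{equation}\label{eq:mean-square}
\int_{T\le|t|\le2T}|Z(\sigma+it)|^2\,dt\ll T^{-\min(2\sigma,1)+\eps}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:F} we have $\int_0^\infty|F_{a,b}(x)|x^{-\sigma-1}\,dx\ll(ab)^{-\sigma/2}$, locally uniformly for $0<\sigma<2$. With \eqref{eq:E}, this shows that \eqref{eq:Z} converges absolutely and uniformly in closed substrips. It also justifies transforming \eqref{eq:sawtooth} term by term when $1<\Re s<2$.

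Let $J_{a,b}=\int_{T\le|t|\le2T}|\widetilde F_{a,b}(\sigma+it)|^2\,dt$. Plancherel's theorem and \eqref{eq:F} give $J_{a,b}\ll(ab)^{-\sigma}$. For a second bound, note that $|e^{(\sigma+it)/T}-1|\gg1$ when $T\le|t|\le2T$. Applying Plancherel's theorem to $F_{a,b}(xe^{1/T})-F_{a,b}(x)$ and rescaling $x$ by $a$ or by $b$, we get
\[J_{a,b}\ll\sum_{\psi\in\{\psi_\od,\psi_\ev\}}\int_0^\infty|\psi(ye^{1/T})-\psi(y)|^2y^{-2\sigma-1}\,dy.\]
The difference in the integrand is always $O(1)$, and it is $O(y/T)$ unless $(y,ye^{1/T}]$ contains an integer $k$. Hence
\[J_{a,b}\ll\int_T^\infty y^{-2\sigma-1}\,dy+\frac1{T^2}\int_0^Ty^{1-2\sigma}\,dy+\frac1T\sum_{k\le3T}k^{-2\sigma}\ll T^{-\min(2\sigma,1)}.\]
For $0<\eps<1$, a weighted geometric mean of the two bounds gives $J_{a,b}\ll T^{-\min(2\sigma,1)+\eps}(ab)^{-\eps\sigma}$. Now \eqref{eq:mean-square} follows from Minkowski's inequality in \eqref{eq:Z}, using \eqref{eq:E} with an exponent smaller than $\eps\sigma/4$.
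\end{proof}

We need three classical estimates. Put $\mathcal L(y)=(\log y)^{3/5}(\log\log y)^{-1/5}$.

\begin{fact}\label{fact:zeta}
The following statements hold.
\begin{enumerate}
\item[(i)] For some $c_1>0$ and all large $y$, we have $\sum_{d\le y}\mu(d)\ll ye^{-c_1\mathcal L(y)}$.
\item[(ii)] There are $T_k\to\infty$ such that $|\zeta(\sigma\pm iT_k)|\ge T_k^{-O(1)}$ uniformly for $-1\le\sigma\le2$.
\item[(iii)] For fixed $\sigma>\Theta$ and $\eps>0$, we have $1/\zeta(\sigma+it)\ll(1+|t|)^\eps$.
\end{enumerate}
\end{fact}

Part (i) is due to Walfisz \cite{Wal63}, and (ii) is \cite[Theorem~9.7]{Tit86}. Part (iii) is Littlewood's bound \cite[Section~14.2]{Tit86}, whose proof applies with $\Theta$ in place of $1/2$. We also use the functional equation, in the form
\begin{equation}\label{eq:functional}
|\zeta(1-s)/\zeta(s)|\asymp(1+|t|)^{\sigma-1/2}\qquad(s=\sigma+it,\ \ 0<\sigma<1\text{ fixed}).
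\end{equation}

\subsection{Completing the upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
We start with the second bound in (a). Write $\nu_q=\beta_q*\mu$ and split the sum over the argument $k$ of $\beta_q$ at $\sqrt y$. Fact~\ref{fact:zeta}(i) and \eqref{eq:E} with $\sigma=1/2$ give
\[\sum_{d\le y}\nu_q(d)\ll q^{1/2}ye^{-c_2\mathcal L(y)}\]
for some $c_2>0$. Let $Y=e^{c_2\mathcal L(x)/4}$, so that $\mathcal L(x/Y)\ge\mathcal L(x)/2$ for large $x$. Then
\[\sum_{d>x/Y}\nu_{ab}(d)F_{a,b}(x/d)=\int_{(0,Y)}\ \sum_{x/Y<d\le x/y}\nu_{ab}(d)\ dF_{a,b}(y)\ll\frac{(ab)^{1/2}x}{Y^2}\int_{(0,Y)}\frac{|dF_{a,b}(y)|}y.\]
By the product rule, $|dF_{a,b}(y)|\le\frac yb|d\psi_\od(y/a)|+\frac ya|d\psi_\ev(y/b)|$. So the last integral is at most $4Y/(ab)$. Summing over $a,b$ and using Lemma~\ref{lem:sawtooth} for $d\le x/Y$, we get $S(x)\ll xY^{-1/2}$. By \eqref{eq:two-terms}, this proves the second bound in (a). In particular,
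\begin{equation}\label{eq:Delta}
\Delta(n)=(4+o(1))S(n)/n+O(n^{-1+\eps}).
\end{equation}

If $\Theta=1$ there is nothing more to prove, so assume $\Theta<1$. For $\eta>0$, define the smoothing
\begin{equation}\label{eq:smoothing}
F^{(\eta)}(x)=\frac1{\sqrt{4\pi}}\int_{\mathbb R}F(xe^{\eta u})e^{-u^2/4}\,du.
\end{equation}
It multiplies the Mellin transform by $e^{\eta^2s^2}$. By \eqref{eq:rows} we have $S(k)-S(k-1)\ll k^\eps$, and therefore $S^*(y)-S(n)\ll(1+|y-n|)(n+y)^\eps$. Taking $\eta=1/n$ and applying Mellin inversion, we find that
\begin{equation}\label{eq:inversion}
S(n)=\frac1{2\pi i}\int_{\Re s=3/2}\frac{Z(s)}{\zeta(s)}\,n^se^{(s/n)^2}\,ds+O(n^\eps).
\end{equation}
Fix $\sigma\in(0,1-\Theta)\cup(\Theta,1)$. Fact~\ref{fact:zeta}(iii) and \eqref{eq:functional} give $1/\zeta(\sigma+it)\ll(1+|t|)^{\min(\sigma-1/2,0)+\eps}$. By \eqref{eq:mean-square} and Cauchy--Schwarz,
\[\int_{T\le|t|\le2T}\Big|\frac{Z(\sigma+it)}{\zeta(\sigma+it)}\Big|\,dt\ll T^{2\eps}.\]
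Summing over dyadic $T$ shows that the integrand of \eqref{eq:inversion} has integral $O(n^{\sigma+2\eps})$ over the line $\Re s=\sigma$.

Move the contour to this line across the heights $\pm T_k$. The horizontal segments contribute nothing in the limit, by Fact~\ref{fact:zeta}(ii) and the Gaussian factor. If $\sigma>\Theta$, we cross no pole and obtain $S(n)\ll n^{\sigma+2\eps}$. With \eqref{eq:Delta}, this completes (a). If $\sigma$ is close to $0$, we collect the residues at all the nontrivial zeros. With \eqref{eq:two-terms}, this proves (c).
\end{proof}

\section{Lower Bound}\label{sec:lower}

\subsection{Setup and preliminaries}
We first show that $S$ has large jumps at a positive proportion of the primes.

\begin{lemma}\label{lem:jumps}
For every $D>0$ there is $q\in\cQ$ such that $S(p)-S(p-1)\le-D$ for all odd primes $p\equiv-1\pmod q$.
\end{lemma}
\begin{proof}
Let $y=(p-1)/2$. Since $f(j)=\sum_{b\mid j}h(b)$ and $K\sum_bh(b)/b=1$, we have
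\[S(p)-S(p-1)=Kf(p)\sum_{j\le y}f(j)-y=(f(p)-1)y-Kf(p)\sum_bh(b)\{y/b\}.\]
Here $(f(p)-1)y\le1$, and every term of the last sum is nonnegative. If $b\mid q$, then $y\equiv-1\pmod b$. Hence
\[S(p)-S(p-1)\le1-K\sum_{b\mid q}h(b)(1-1/b).\]
The sum of $h$ over the odd primes diverges, so it suffices to let $q$ be the product of sufficiently many of the first odd primes.
\end{proof}

We also need a standard form of Landau's oscillation argument.

\begin{lemma}\label{lem:landau}
If $Z/\zeta$ has a pole at $\beta+i\gamma$ with $0<\beta<1$, then $S(n)=\Omega_\pm(n^\beta)$.
\end{lemma}
\begin{proof}
The integral $\int_1^\infty S^*(x)x^{-s-1}\,dx$ is holomorphic for $\Re s>1$, and it equals $Z(s)/\zeta(s)-1/(8-4s)$ for $1<\Re s<2$. It therefore continues meromorphically to $\Re s>0$ with no real pole. In particular $\gamma\ne0$.

Suppose that $S^*(x)\le\lambda x^\beta$ for all $x\ge x_0$, where $\lambda>0$. Put
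\[J(s)=\int_{x_0}^\infty\big(\lambda x^\beta-S^*(x)\big)x^{-s-1}\,dx.\]
By Landau's theorem \cite[Lemma~15.1]{MV07}, such a transform of a nonnegative function is singular at its abscissa of convergence. So $J$ converges for $\Re s>\beta$, and as $\sigma\downarrow\beta$,
\[|J(\sigma+i\gamma)|\le J(\sigma)\sim\frac\lambda{\sigma-\beta}.\]
For $\lambda$ below some positive constant, this contradicts the pole at $\beta+i\gamma$. The same argument applies to $-S^*$. Since $S^*(x)=S(\lfloor x\rfloor)+O(1)$, the lemma follows.
\end{proof}

\subsection{Proof of the lower bound}
It remains to find poles.

\begin{lemma}\label{lem:pole}
For every $\sigma\in(0,1/2)$, the function $Z/\zeta$ has a pole with $\sigma\le\Re s<1$.
\end{lemma}
\begin{proof}
Suppose not. Put $\delta=1-2\sigma$, and define
\[W(x)=\sum_{k\ge1}k^{-\delta}S^*(x/k),\qquad\Phi(s)=\zeta(s+\delta)\frac{Z(s)}{\zeta(s)}.\]
Since $S^*(x)\ll\min(x,x^2)$, the series converges, and $\widetilde W=\Phi$ for $1<\Re s<2$. By our assumption, the only possible pole of $\Phi$ in $\sigma\le\Re s<2$ is a simple one at $s=2\sigma$. Let $r$ be its residue, and put $W_0(x)=W(x)-rx^{2\sigma}$. For small $\theta>0$ we will estimate
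\[\mathcal I(\theta)=\int_0^\infty|W_0(xe^\theta)-W_0(x)|^2x^{-2\sigma-1}\,dx\]
in two ways.

On the line $\Re s=\sigma$, the point $s+\delta$ is the complex conjugate of $1-s$. So \eqref{eq:functional} gives $|\Phi(\sigma+it)|\ll(1+|t|)^{\sigma-1/2}|Z(\sigma+it)|$. By \eqref{eq:mean-square},
\begin{equation}\label{eq:Phi}
\int_{T\le|t|\le2T}|\Phi(\sigma+it)|^2\,dt\ll T^{-1+\eps}.
\end{equation}
In particular $\Phi$ is square integrable on this line. Apply Mellin inversion to the smoothing $W^{(\eta)}$ from \eqref{eq:smoothing}, and move the contour from $\Re s=3/2$ to $\Re s=\sigma$ across the heights $\pm T_k$. The residue at $2\sigma$ is the smoothing of $rx^{2\sigma}$, so
\[W_0^{(\eta)}(x)=\frac1{2\pi i}\int_{\Re s=\sigma}\Phi(s)e^{\eta^2s^2}x^s\,ds.\]
As $\eta\to0$, the left side tends to $W_0(x)$ at every noninteger $x$, and the right side converges in $L^2(x^{-2\sigma-1}dx)$. Hence $W_0$ lies in this space and has Mellin--Plancherel transform $\Phi(\sigma+it)$. Summing \eqref{eq:Phi} over dyadic $T$ now gives
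\begin{equation}\label{eq:I-upper}
\mathcal I(\theta)=\frac1{2\pi}\int_{\mathbb R}|\Phi(\sigma+it)|^2\,|e^{\theta(\sigma+it)}-1|^2\,dt\ll\theta^2+\sum_{T=1,2,4,\ldots}\min(1,\theta T)^2\,T^{-1+\eps}\ll\theta^{1-\eps}.
\end{equation}

For the second estimate we use the jumps of $W_0$. Away from the integers, $S^*$ has derivative $\{x\}/2$. Thus $|W'|\le\zeta(1+\delta)$ there, and $W_0'(x)=O(1)$ for noninteger $x\ge1$. At a prime $p$, only the terms $k=1$ and $k=p$ of $W$ can jump. So the jump of $W_0$ at $p$ is $S(p)-S(p-1)+O(1)$, with an absolute implied constant. By Lemma~\ref{lem:jumps}, there is a fixed $q$ such that this jump is at most $-2$ for all odd primes $p\equiv-1\pmod q$.

Take such a prime $p\le\theta^{-1/2}$, and let $pe^{-\theta}<x<p$. The interval $[x,xe^\theta]$ has length $O(\theta^{1/2})$, and for small $\theta$ it contains no integer other than $p$. Therefore $|W_0(xe^\theta)-W_0(x)|\ge1$. These ranges of $x$ are disjoint, so the prime number theorem for the fixed modulus $q$ gives
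\[\mathcal I(\theta)\ge\theta\sum_{\substack{2<p\le\theta^{-1/2}\\p\equiv-1\ (\mathrm{mod}\ q)}}p^{-2\sigma}\gg\frac{\theta^{1-\delta/2}}{\log(1/\theta)}.\]
For $\eps<\delta/2$, this contradicts \eqref{eq:I-upper} as $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemmas~\ref{lem:pole} and~\ref{lem:landau} give $S(n)=\Omega_\pm(n^\sigma)$ for every $\sigma\in(0,1/2)$. Every pole of $Z/\zeta$ in $0<\Re s<1$ is a zero of $\zeta$. So if $\Theta=1/2$, the pole found in Lemma~\ref{lem:pole} has real part $1/2$, and $S(n)=\Omega_\pm(n^{1/2})$. Both claims now follow from \eqref{eq:Delta}.
\end{proof}

\end{document}
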